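\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[2]{\langle #1, #2\rangle}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}
\title{BBP phenomena for the Kikuchi hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spiked Kikuchi matrices of tensor PCA for every even order $2q$ and every fixed level $\ell$. We show that the spectral methods of level $\ell$ have a sharp BBP threshold, whose square is the smallest positive zero of the matching polynomial of the complete $q$-uniform hypergraph on $\ell$ vertices. We also establish the eigenvalue/eigenvector transition of the Kikuchi matrix itself at every level. The threshold is found by computing moments in the vector state of the signal.
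\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A rank one signal added to a Wigner matrix becomes visible in the spectrum at a precise strength. Below that strength the largest eigenvalue stays at the edge of the bulk. Above it, an outlier appears, and its eigenvector is correlated with the signal \cite{BBP05,FP07,BGN11}. This is the BBP transition. The analogous model for tensors was introduced by Montanari and Richard \cite{MR14}. We work with its symmetric version of even order.

\begin{defn}[Spiked tensor]\label{defn:tensor}
Fix $q\geq 1$ and $\theta\geq 0$, and put $\nu=n^q/q!$. An \emph{edge} is a subset of $[n]$ of size $2q$. For a signal $x\in\{\pm1\}^n$ and independent standard Gaussians $(g_S)$ indexed by the edges, we observe
\[
Y_S=\theta\nu^{-1/2}x^S+g_S,\qquad\text{where } x^S=\prod_{i\in S}x_i .
\]
\end{defn}

Wein, El Alaoui, and Moore \cite{WEM19} turned this tensor into a sequence of matrices of increasing size. A closely related construction was found by Hastings \cite{Has20}.

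\begin{defn}[Kikuchi matrix]\label{defn:kikuchi}
Fix $\ell\geq q$, and put $N=\binom n\ell$ and $d=\binom\ell q$. The \emph{Kikuchi matrix of level $\ell$} is indexed by the $\ell$-subsets of $[n]$ and has entries
\[
\mbf M_\theta(I,J)=\begin{cases}\nu^{-1/2}\,Y_{I\triangle J}&\text{if }|I\triangle J|=2q,\\ 0&\text{otherwise.}\end{cases}
\]
We write $\mbf M_\theta=\mbf M_0+\theta\mbf A$, where $\mbf A$ is deterministic. The \emph{signal vector} is the unit vector $\mbf a(I)=N^{-1/2}x^I$. It is an eigenvector of $\mbf A$ with eigenvalue $d+o(1)$.
\end{defn}

This deformed model is far from the classical one. Each $g_S$ occupies on the order of $n^{\ell-q}$ entries of $\mbf M_0$, and $\mbf A$ has on the order of $n^{\ell-q}$ eigenvalues bounded away from zero. For fixed $\ell$ and $n\to\infty$, the following is known.
\begin{enumerate}[leftmargin=*,label=(K\arabic*)]
\item The largest eigenvalue detects the signal if $\theta\geq C_q\,\ell^{-(q-1)/2}\sqrt{\log n}$ \cite{WEM19}.
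\item\label{K2} Kothari and Xu \cite{KX26} removed the logarithm, with an unspecified constant $C_q$. This proved \cite[Conjecture 9]{BKMR25}. Li \cite{Li25} obtained a similar trade-off between signal strength and running time by counting subhypergraphs.
\item\label{K3} If $\ell<3q/2$, then $\mbf M_0$ is intrinsically free, and Bandeira, Cipolloni, Schr\"oder, and van Handel \cite{BCSvH24} proved that an outlier appears exactly at $\theta=d^{-1/2}$. Intrinsic freeness fails for large $\ell$ \cite{KX26}.
\item Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKN26a} identified the limiting spectral distribution of $\mbf M_0$ at every level and improved the bounds on its norm.
\end{enumerate}
Outside the range in \ref{K3}, the exact threshold has remained open. The last of these works singles out the BBP transition with Kikuchi noise as a harder question that it does not address \cite[footnote 1]{BKN26a}.

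The question has two versions. One can ask when the largest eigenvalue of $\mbf M_\theta$ moves. One can also ask what level $\ell$ can achieve at best, when the matrix may be processed before its eigenvalues are computed. We treat both, starting with the second.

\begin{defn}[Spectral method]\label{defn:method}
A \emph{spectral method of level $\ell$} is a symmetric matrix
\[
\mbf X_\theta=f(\mbf M_\theta,\mbf D_1,\ldots,\mbf D_u).
\]
Here $f$ is a self-adjoint noncommutative polynomial with real coefficients that does not depend on $n$ or $\theta$, and the $\mbf D_i$ are deterministic real diagonal matrices of norm at most one, which may depend on $n$.
\end{defn}

Applying $\mbf X_\theta$ to a vector takes a bounded number of multiplications by $\mbf M_\theta$, and so $O(n^{\ell+q})$ operations. The threshold for these methods is determined by the polynomial
\begin{equation}\label{eq:P}
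P_\ell(t)=\sum_{i=0}^{\lfloor\ell/q\rfloor}\frac{\ell!}{i!\,(q!)^i\,(\ell-iq)!}\,(-t)^i ,
\end{equation}
whose coefficients count the families of $i$ disjoint $q$-subsets of $[\ell]$. Let $t_\ell$ be its smallest positive zero, and set
\[
\theta_\ell=\sqrt{t_\ell}.
\]
We say that an event holds \emph{with high probability} if its probability tends to one.

\begin{thm}\label{thm:level}
Let $\ell\geq q\geq1$.
\begin{enumerate}[label=(\roman*)]
\item\label{sub} Suppose that $\theta\leq\theta_\ell$. For every spectral method of level $\ell$, the Hausdorff distance between $\spec(\mbf X_\theta)$ and $\spec(\mbf X_0)$ tends to zero in probability. If $\theta<\theta_\ell$, then also, for every bounded continuous $\varphi:\R\to\R$,
\begin{equation}\label{eq:ac}
\big|\E\inn{\varphi(\mbf X_\theta)\mbf a}{\mbf a}\big|\leq P_\ell(\theta^2)^{-1/2}\Big(\E\,\tfrac1N\Tr\varphi(\mbf X_0)^2\Big)^{1/2}+o(1).
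\end{equation}
\item\label{super} Suppose that $\theta>\theta_\ell$. There are an explicit spectral method $\mbf W$ of level $\ell$ and constants $b,c>0$ such that, with high probability,
\[
\norm{\mbf W_0}\leq b,\qquad \lmax(\mbf W_\theta)\geq 2b,\qquad \inn{\mbf 1_{[2b,\infty)}(\mbf W_\theta)\mbf a}{\mbf a}\geq c .
\]
Moreover, from any top eigenvector of $\mbf W_\theta$ one can compute, in $O(n^{\ell+q})$ operations, a positive semidefinite $n\times n$ matrix $\mbf V$ of trace one such that $\inn{\mbf Vx}{x}\geq cn$ with high probability.
\end{enumerate}
\end{thm}

Thus no method of level $\ell$ has a new outlier below $\theta_\ell$. By \eqref{eq:ac}, the signal vector then has no weight on any part of the spectrum that lies away from the bulk. Above $\theta_\ell$, detection and weak recovery are both possible at level $\ell$.

The threshold is easy to evaluate. If $\ell<2q$, then $\theta_\ell=d^{-1/2}$. For tensors of order four, $P_\ell(z^{-2})=z^{-\ell}\mathrm{He}_\ell(z)$, so $1/\theta_\ell$ is the largest zero of the Hermite polynomial $\mathrm{He}_\ell$. For $\ell=2,3,4$ this zero is $1$, $\sqrt3$, and $(3+\sqrt6)^{1/2}$. For any $q\geq2$, Lemma \ref{lem:zero} gives
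\begin{equation}\label{eq:asymptotic}
\theta_\ell\sim\left(\frac{(q-1)!\,(q-1)^{q-1}}{q^q}\right)^{1/2}\ell^{-(q-1)/2}\qquad\text{as }\ell\to\infty,
\end{equation}
which is the sharp constant in the trade-off \ref{K2}.

Our second result concerns the unprocessed matrix. Its statement involves a deterministic function $\rho(\theta)$. This is the increasing limit of the Perron roots of explicit finite matrices, which are given in Definition \ref{defn:diagram}.

\begin{thm}\label{thm:matrix}
Let $\ell\geq q\geq1$ and $\kappa=\lfloor\ell/q\rfloor$, and let $\mbf v$ be a top unit eigenvector of $\mbf M_\theta$.
\begin{enumerate}[label=(\roman*)]
\item\label{limit} We have $\lmax(\mbf M_\theta)\to\rho(\theta)$ in probability and in mean. The function $\rho$ is convex and nondecreasing, and the threshold $\theta^\natural=\max\{\theta:\rho(\theta)=\rho(0)\}$ satisfies
\[
\theta_\ell\leq\theta^\natural\leq\frac{\sqrt\kappa+\sqrt{\kappa-1}}{\sqrt d}.
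\]
\item\label{vector} If $\rho$ is differentiable at $\theta>0$, then $\inn{\mbf A\mbf v}{\mbf v}\to\rho'(\theta)$ in probability. If $\theta<\theta^\natural$, then $\inn{\mbf v}{\mbf a}\to0$ in probability. If $\theta>\theta^\natural$, then there is $c>0$ such that the voting matrix \eqref{eq:voting} of $\mbf v$, which has trace $\ell$, satisfies $\inn{\mbf V(\mbf v)x}{x}\geq cn$ with high probability.
\item\label{small} If $\ell<2q$, then $\theta^\natural=d^{-1/2}$. In this case $\rho(\theta)=2\sqrt d$ for $\theta\leq\theta^\natural$, and $\rho(\theta)=\theta d+1/\theta$ for $\theta>\theta^\natural$.
\end{enumerate}
\end{thm}

The number $\theta^\natural\nu^{-1/2}$ is the threshold denoted by $\lambda^\natural_{2q,\ell}$ in \cite{BKMR25}. The two bounds in \ref{limit} show that $\theta^\natural$ is of exact order $\ell^{-(q-1)/2}$ for fixed $q$. Part \ref{small} extends \ref{K3} to all $\ell<2q$.

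Here is the plan of the proof. We start from the idea that Au used for deformed band matrices \cite{Au23}, following Noiry \cite{Noi21}: an outlier can be found from the moments of the deformed matrix in the vector state of the signal, without any resolvent estimate. Proposition \ref{prop:isotropic} computes these moments for every spectral method. The answer is a pairing between the Hermite coefficients of the null matrix and a sequence that gives weight $\theta^k$ to each \emph{heap} of $k$ edges. Heaps have generating function $1/P_\ell$, so this sequence is square summable exactly when $\theta<\theta_\ell$. The Cauchy--Schwarz inequality then gives \eqref{eq:ac}, and its case of equality tells us how to choose $\mbf W$.

In \cite{Au23}, the remaining eigenvalues are controlled by interlacing. That is of no use for a perturbation of growing rank. We replace it with a conservation law: however the noise moves the row index around, the signal can only act along $\ell$ strands (Lemma \ref{lem:strands}). A second form of this law (Lemma \ref{lem:closings}) bounds the norm of $\mbf W_0$.

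\begin{rem}\label{rem:scope}
For $q\geq2$ and $\ell\geq2q$, Theorem \ref{thm:matrix} characterizes $\theta^\natural$ but does not give it in closed form, and we do not decide whether $\theta^\natural>\theta_\ell$. Theorem \ref{thm:level}\ref{sub} is a statement about the methods of Definition \ref{defn:method}, and not about all polynomial time algorithms. We do not treat tensors of odd order.
\end{rem}

\begin{rem}\label{rem:credit}
Several of our tools are borrowed. Heaps are due to Cartier and Foata \cite{CF69} and Viennot \cite{Vie86}, and they underlie the $\Gamma$-independent limit in \cite{BKN26a}. Bounding a Gaussian matrix through its action on Hermite polynomials of low degree is the method of \cite{BKN26b}. The use of Cauchy--Schwarz on Hermite coefficients comes from the low-degree method \cite{HS17,KWB22}. The matrix $\mbf W$ is a relative of the self-avoiding walk and subhypergraph statistics in \cite{HS17,DHS20,Li25}, and like them it uses color coding \cite{AYZ95}. Its norm bound follows the pattern of Haagerup's inequality \cite{Haa79}. The voting matrix is from \cite{WEM19}, and the passage from eigenvalues to eigenvectors in Theorem \ref{thm:matrix} is as in \cite{BCSvH24}.
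\end{rem}

\section{Background}\label{sec:background}

Constants may depend on $q$, $\ell$, $\theta$, and the spectral method, but not on $n$. Conjugation by $\operatorname{diag}(x^I)$ fixes every diagonal matrix, replaces $x$ by the all-ones vector, and replaces $g_S$ by $x^Sg_S$. So we assume that $x$ is the all-ones vector unless we say otherwise. The \emph{spectral measure} of a symmetric matrix $\mbf X$ in the state $\mbf a$ is the probability measure with moments $\inn{\mbf X^m\mbf a}{\mbf a}$.

\begin{defn}[Heaps]\label{defn:heap}
We call the elements of $[\ell]$ \emph{slots} and the $q$-subsets of $[\ell]$ \emph{letters}. A \emph{heap} is a word in the letters, considered up to exchanging adjacent disjoint letters. Its \emph{pieces} are the occurrences of letters in it. We write $h_k$ for the number of heaps with $k$ pieces.

A \emph{labelling} of a heap assigns an element of $[n]$ to each slot that the heap uses, and a $q$-subset of $[n]$, called the output, to each piece. We read a labelled heap from left to right. Each piece overwrites the contents of its slots with its output, in increasing order, and \emph{records} the union of the old and new contents. The multiset of recorded sets does not depend on the word that represents the heap.
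\end{defn}

The theorem of Cartier and Foata \cite{CF69} says that the generating function of such classes of words is the reciprocal of the alternating generating function of the sets of pairwise commuting letters. In our case,
\begin{equation}\label{eq:CF}
\sum_{k\geq0}h_kt^k=\frac1{P_\ell(t)}.
\end{equation}
By Pringsheim's theorem, $t_\ell$ exists and is the radius of convergence of this series. Partial fractions then give
\begin{equation}\label{eq:growth}
h_k\leq C(k+1)^\ell\,t_\ell^{-k},\qquad \limsup_{k\to\infty}h_k^{1/k}=t_\ell^{-1}.
\end{equation}
The constant in the next lemma is familiar from Shearer's work on the local lemma \cite{She85}.

\begin{lemma}\label{lem:zero}
If $q\geq2$, then $t_\ell\binom{\ell-1}{q-1}\to a_*:=(q-1)^{q-1}/q^q$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
Put $a_j=t\binom{j-1}{q-1}$. We have $P_j=1$ for $0\leq j<q$ and $P_j=P_{j-1}-a_jP_{j-q}$ for $j\geq q$. Hence the ratios $r_j=P_j/P_{j-1}$ satisfy
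\[
r_j=1-\frac{a_j}{r_{j-1}\cdots r_{j-q+1}}.
\]
If $a_\ell\leq a_*$, then induction gives $r_j\geq1-1/q$ for all $j\leq\ell$, so $P_\ell(t)>0$. This is the lower bound.

Now suppose that $t<t_\ell$ and $a_\ell\geq a_*+2\varepsilon$. The number of heaps increases with the number of slots, so $t<t_j$ and $0<r_j\leq1$ for all $j\leq\ell$. If $\ell$ is large, then $a_j\geq a_*+\varepsilon$ for the last $\lceil 2q+q/\varepsilon\rceil$ indices $j\leq \ell$. For such $j$, let $y$ be the largest of the $q-1$ preceding ratios. Since $a_*=\max_{0\leq y\leq1}y^{q-1}(1-y)$, we get $r_j\leq1-(a_*+\varepsilon)y^{1-q}\leq y-\varepsilon$. So this maximum drops by $\varepsilon$ every $q-1$ steps, which contradicts $r_\ell>0$.
\end{proof}

We next describe how $\mbf M_\theta$ acts on random vectors. For a multiset $\mcal S$ of edges, let $H_{\mcal S}(g)$ be the corresponding product of normalized Hermite polynomials. If $S$ has multiplicity $k$ in $\mcal S$, then $g_SH_{\mcal S}=\sqrt{k+1}\,H_{\mcal S+S}+\sqrt k\,H_{\mcal S-S}$. This leads to the following definition.

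\begin{defn}[Configurations]\label{defn:config}
A \emph{configuration} is a pair $\sigma=(I,\mcal S)$, where $I$ is an $\ell$-subset of $[n]$, called the current set, and $\mcal S$ is a finite multiset of edges. Its \emph{support} is $V(\sigma)=I\cup\bigcup\mcal S$. A vertex is \emph{free} if it lies in $I$ and in no edge of $\mcal S$. Let $S$ be an edge with $|S\cap I|=q$ and with multiplicity $k$ in $\mcal S$. There are three \emph{steps} along $S$, each of which replaces $I$ by $I\triangle S$.
\begin{enumerate}[label=(\roman*)]
\item An \emph{opening} adds $S$ to $\mcal S$ and has weight $\sqrt{(k+1)/\nu}$. It is \emph{regular} if $S\setminus I$ is disjoint from $V(\sigma)$.
\item A \emph{closing} removes a copy of $S$ from $\mcal S$ and has weight $\sqrt{k/\nu}$. It is \emph{regular} if $k=1$ and no other edge of $\mcal S$ meets $S\cap I$.
\item A \emph{signal step} leaves $\mcal S$ unchanged and has weight $\theta/\nu$. It is \emph{regular} if $S\setminus I$ is disjoint from $V(\sigma)$ and all vertices of $S\cap I$ are free.
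\end{enumerate}
Let $\msf M$ be the matrix of the weights of all steps, and $\msf R$ the matrix of the weights of the regular steps. We restrict both to the configurations with at most $K_n=\lfloor\log^3n\rfloor$ edges.
\end{defn}

The reverse of a regular step is regular, so $\msf M$ and $\msf R$ are symmetric matrices with nonnegative entries. Apart from the truncation, $\msf M$ is the matrix of multiplication by $\mbf M_\theta$ in the orthonormal basis $e_I\otimes H_{\mcal S}$. Given a spectral method, we write $\msf X$ for the same polynomial evaluated in $\msf M$, with the diagonal matrices acting through the current set.

\begin{defn}[Diagrams]\label{defn:diagram}
A \emph{diagram} is a configuration considered up to renaming its vertices. For a $q$-subset $\alpha$ of the current set, let $\sigma+\alpha$ be the result of a regular opening along an edge $S$ with $S\cap I=\alpha$. Call $S\in\mcal S$ \emph{removable} if it admits a regular closing, and let $\sigma-S$ be the result. For a function $F$ on diagrams, put
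\[
(\msf H_\theta F)(\sigma)=\sum_{\alpha}F(\sigma+\alpha)+\sum_{S\text{ removable}}F(\sigma-S)+\theta\binom{\operatorname{free}(\sigma)}{q}F(\sigma),
\]
where $\operatorname{free}(\sigma)$ is the number of free vertices. Let $\rho_K(\theta)$ be the spectral radius of the finite nonnegative matrix obtained by restricting $\msf H_\theta$ to diagrams with at most $K$ edges. We define $\rho(\theta)=\sup_K\rho_K(\theta)$.
\end{defn}

\begin{defn}[Extensions]\label{defn:extension}
A set $\mcal E$ of $k$ edges is an \emph{extension of $I$} if $k$ regular openings lead from $(I,\emptyset)$ to a configuration $(J,\mcal E)$. The set $J$ is the symmetric difference of $I$ and the edges of $\mcal E$, and we denote it by $I^{\mcal E}$. We write $\Ext_k(I)$ for the set of these extensions, and $\Ext(I)=\bigcup_k\Ext_k(I)$.
\end{defn}

In a sequence of regular openings, each edge consists of $q$ \emph{inputs}, which leave the current set, and $q$ new \emph{outputs}. An input never appears again. Reading the sequence backwards therefore shows that $\mcal E$ is also an extension of $I^{\mcal E}$.

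\begin{lemma}\label{lem:count}
We have $|\Ext_k(I)|=h_k\prod_{i<k}\binom{n-\ell-iq}{q}$. This is at most $h_k\nu^k$, and it is $(1+o(1))h_k\nu^k$ for fixed $k$.
\end{lemma}
\begin{proof}
Place the elements of $I$ in the slots in increasing order. A heap with $k$ pieces, together with outputs that are disjoint from each other and from $I$, records an extension. Every extension arises in this way.

For uniqueness, take two orders in which $\mcal E$ can be opened, and let $S$ be the first edge of the second order. Then $|S\cap I|=q$, so the inputs of $S$ in the first order are also $S\cap I$. The edges that precede $S$ in the first order contain neither its inputs nor its outputs. Hence $S$ can be moved to the front by exchanging adjacent disjoint edges. Such edges occupy disjoint slots, so these exchanges do not change the labelled heap. Now use induction on $k$.
\end{proof}

We collect the analytic estimates that we need in one lemma.

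\begin{lemma}\label{lem:apriori}
Let $\mbf X$ be a spectral method, and let $n$ be large.
\begin{enumerate}[label=(\roman*)]
\item\label{irr} $\norm{\msf R}\leq C$ and $\norm{\msf M-\msf R}\leq n^{-1/3}$.
\item\label{mom} For $p=2\lceil\log^2n\rceil$, we have $(\E\norm{\mbf X_\theta}^p)^{1/p}\leq(1+o(1))\norm{\msf X}\leq C$.
\item\label{conc} Let $F$ be one of $\norm{\mbf X_\theta}$, $\lmax(\mbf X_\theta)$, or $\inn{\mbf X_\theta\mbf a}{\mbf a}$. If $2\leq p=O(\log n)$, then $\norm{F-\E F}_{L^p}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{irr}, we apply the Schur test with the weight $w(\sigma)=n^{-|V(\sigma)|/2}$. Consider the steps from $\sigma$ that add $i$ vertices to the support and delete $j$. There are at most $CK_n^qn^i$ of them, and each multiplies $w$ by $n^{(j-i)/2}$. An irregular opening has $j=0$ and $i<q$. An irregular closing has $i=0$ and $j<q$. Both have weight at most $C\sqrt{K_n}\,n^{-q/2}$. An irregular signal step has $i+j<2q$ and weight at most $Cn^{-q}$. Hence $(\msf M-\msf R)w\leq CK_n^{q+1}n^{-1/2}w$. There are at most $d\nu$ regular openings, $d\nu$ regular signal steps, and $\ell/q$ regular closings from $\sigma$, and the same computation gives $\msf Rw\leq Cw$.

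For \ref{mom}, the truncation does not affect paths of length $O(\log^2n)$ that start without edges. So $\E\Tr\mbf X_\theta^p$ is the sum of the diagonal entries of $\msf X^p$ at the configurations $(I,\emptyset)$, and it is at most $N\norm{\msf X}^p$.

For \ref{conc}, let $\mbf u,\mbf v$ be unit vectors. For a $q$-subset $\alpha$ of $[n]$, put $u_\alpha^2=\sum_{I\supset\alpha}\mbf u(I)^2$, and define $v_\alpha$ in the same way. Then $\sum_\alpha u_\alpha^2=\sum_\alpha v_\alpha^2=d$. Two applications of Cauchy--Schwarz give
\[
|\inn{\mbf M_0\mbf u}{\mbf v}|\leq\nu^{-1/2}\sum_{\alpha\cap\alpha'=\emptyset}|g_{\alpha\cup\alpha'}|\,u_\alpha v_{\alpha'}\leq C\nu^{-1/2}\norm g_2 .
\]
Since $\mbf M_0$ is linear in $g$, it follows that $\norm{\nabla F}_2\leq Cn^{-q/2}(1+\norm{\mbf M_\theta})^C$. The claim follows from \ref{mom} and the Gaussian inequality $\norm{F-\E F}_{L^p}\leq C\sqrt p\,(\E\norm{\nabla F}_2^p)^{1/p}$ \cite{Pis86}.
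\end{proof}

Finally, the \emph{voting matrix} of a vector $\mbf v\in\R^N$ is the $n\times n$ matrix
\begin{equation}\label{eq:voting}
\mbf V(\mbf v)(i,j)=\sum_{|T|=\ell-1,\ i,j\notin T}\mbf v(T\cup\{i\})\,\mbf v(T\cup\{j\}).
\end{equation}
It is positive semidefinite and has trace $\ell\norm{\mbf v}_2^2$.

\begin{lemma}\label{lem:voting}
We have $-C/n\preceq\mbf A\preceq d$, and $\norm{\mbf A\mbf v}_2^2\leq\frac Cn\inn{\mbf V(\mbf v)x}{x}+\frac C{n^2}\norm{\mbf v}_2^2$ for every $\mbf v$.
\end{lemma}
\begin{proof}
The row sums of $\mbf A$ are at most $d$. For $(\ell-j)$-sets $T$, put $(\mbf B_j\mbf v)(T)=\sum_{I\supset T}\mbf v(I)$. The matrix $\mbf B_q^{\top}\mbf B_q-\nu\mbf A$ has bounded entries and is supported on the pairs with $|I\triangle J|<2q$. So its norm is $O(n^{q-1})$, which gives the lower bound on $\mbf A$. By Cauchy--Schwarz, $\norm{\mbf B_q}\leq Cn^{q/2}$ and $\norm{\mbf B_q\mbf v}_2\leq Cn^{(q-1)/2}\norm{\mbf B_1\mbf v}_2$. It remains to note that $\norm{\mbf B_1\mbf v}_2^2=\inn{\mbf V(\mbf v)x}{x}$.
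\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The isotropic global law}\label{sec:isotropic}

We begin with the moments in the state of the signal. For a set of edges $\mcal E$, write $g^{\mcal E}=\prod_{S\in\mcal E}g_S$.

\begin{prop}[Isotropic global law]\label{prop:isotropic}
Let $\mbf X$ be a spectral method. For $\mcal E\in\Ext(I)$, define $\widehat{\mbf X}(I,\mcal E)=\E[\mbf X_0(I,I^{\mcal E})\,g^{\mcal E}]$. Then, for every $\theta\geq0$,
\begin{equation}\label{eq:isotropic}
\inn{\mbf X_\theta\mbf a}{\mbf a}=\frac1N\sum_I\sum_{\mcal E\in\Ext(I)}\big(\theta\nu^{-1/2}\big)^{|\mcal E|}\,\widehat{\mbf X}(I,\mcal E)+o(1)
\end{equation}
in $L^2$. If $\theta<\theta_\ell$, then
\begin{equation}\label{eq:CS}
\big|\E\inn{\mbf X_\theta\mbf a}{\mbf a}\big|\leq P_\ell(\theta^2)^{-1/2}\Big(\E\,\tfrac1N\Tr\mbf X_0^2\Big)^{1/2}+o(1).
\end{equation}
\end{prop}
\begin{proof}
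By Lemma \ref{lem:apriori}\ref{conc}, it is enough to prove \eqref{eq:isotropic} in expectation. This identity is linear in $\mbf X$, so we consider one monomial, of degree $m$ in $\mbf M_\theta$. We have $\inn{\mbf X_\theta\mbf a}{\mbf a}=\frac1N\sum_{I,J}\mbf X_\theta(I,J)$.

Fix $I$. By Wick's formula, $\sum_J\E\,\mbf X_\theta(I,J)$ is a sum over walks $I=I_0,\ldots,I_m$ in which some of the steps are matched in pairs. Paired steps use the same edge, and the unpaired steps take the mean of $Y_S$. A walk with $i$ pairs and $j$ unpaired steps has weight $\theta^j\nu^{-i-j}$, times a product of diagonal entries that is bounded by one.

Call a step \emph{initial} if it is unpaired or is the first of a pair. The initial steps determine the walk, and there are at most $d\nu$ choices for each. If an initial step brings in a vertex that has been seen before, then there are only $O(\nu/n)$ choices for it. Such walks contribute $O(1/n)$.

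In every other walk, we claim that the edges used exactly once up to time $t$ form an extension $\mcal E_t$ of $I$, with $I_t=I^{\mcal E_t}$. An initial step clearly preserves this property. Consider the second step of a pair, along an edge $S\in\mcal E_t$. The inputs of $S$ are not in $I_t$, and $|S\cap I_t|=q$. So all outputs of $S$ are in $I_t$. Hence no later edge of $\mcal E_t$ meets $S$, and $\mcal E_t\setminus\{S\}$ is an extension. This proves the claim.

Up to $O(1/n)$, we may therefore keep exactly those walks whose unpaired steps form an extension $\mcal E$ of $I$. They end at $I^{\mcal E}$. For a given $\mcal E$, their sum is $(\theta\nu^{-1/2})^{|\mcal E|}\,\E\big[\big(\prod_{S\in\mcal E}\partial_{g_S}\big)\mbf X_0(I,I^{\mcal E})\big]$. Gaussian integration by parts now gives \eqref{eq:isotropic}.

By Bessel's inequality, $\sum_{\mcal E}\widehat{\mbf X}(I,\mcal E)^2\leq\sum_J\E\,\mbf X_0(I,J)^2$. By Lemma \ref{lem:count} and \eqref{eq:CF},
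\[
\sum_{\mcal E\in\Ext(I)}(\theta^2/\nu)^{|\mcal E|}\leq\sum_kh_k\theta^{2k}=\frac1{P_\ell(\theta^2)}.
\]
So \eqref{eq:CS} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Conservation of strands}\label{sec:strands}

The signal vector only probes configurations that are extensions. To control the whole spectrum, we must allow arbitrary configurations. The next two lemmas rest on the same observation: a regular closing uncovers at most as many vertices as it deletes.

\begin{lemma}\label{lem:strands}
Consider a sequence of regular steps, starting from any configuration. The multiset of the edges of its signal steps is recorded by a labelled heap.
\end{lemma}
\begin{proof}
We regard each vertex that enters the support through an opening as a new individual, even if its name has been used before. A regular signal step replaces $q$ free vertices by $q$ other free vertices. We regard this as a renaming of $q$ individuals, by a bijection that we are free to choose. With this convention, signal steps do not change the configuration. The individuals and the edges that are present at the start are called \emph{original}.

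Define the degree of an individual as the number of edges that contain it, plus one if it is in the current set. Regular steps preserve the degree of every individual that survives them. Individuals are created only by openings and deleted only by closings, and in both cases they have degree two. A free individual has degree one. Hence it is original, and it is never deleted.

Call an original individual \emph{exposed} once it has belonged to the current set. Initially there are $\ell$ exposed individuals. We claim that the number of exposed individuals that have not been deleted never increases. An opening exposes nobody. Neither does the closing of an edge that is not original, since the original individuals in such an edge were in the current set when it was opened. The closing of an original edge deletes $q$ exposed individuals and exposes at most $q$. This proves the claim.

It follows that at most $\ell$ individuals are ever free. Give them distinct slots, in the order in which they first become free. Each signal step then acts on a letter, and we choose its renaming so that the new names increase with the slots. These letters and names form the required labelled heap.
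\end{proof}

\begin{lemma}\label{lem:closings}
At most $(\ell(k+1))^\ell$ configurations can be reached from a given one by $k$ regular closings.
\end{lemma}
\begin{proof}
Let $(I,\mcal S)$ be the given configuration. We treat repeated edges as distinct members of $\mcal S$. Put $\mcal T_0=\emptyset$ and $E_t=I\cup\bigcup\mcal T_t$. To obtain $\mcal T_{t+1}$, add to $\mcal T_t$ every $S\in\mcal S\setminus\mcal T_t$ that has at least $q$ vertices in $E_t$ lying in no other member of $\mcal S\setminus\mcal T_t$.

Let $\phi_t$ be the number of vertices of $E_t$ that lie in some member of $\mcal S\setminus\mcal T_t$. If $j$ edges are added to $\mcal T_t$, then at least $jq$ vertices counted by $\phi_t$ are no longer counted by $\phi_{t+1}$, while $|E_{t+1}\setminus E_t|\leq jq$. Thus $jq\leq\phi_t$ and $\phi_{t+1}\leq\phi_t$. Since $\phi_0\leq\ell$, we get $|E_k|\leq\ell(k+1)$.

Suppose that $S_1,\ldots,S_k$ are closed by regular steps, ending with the current set $J$. By induction, $S_t\in\mcal T_t$. So $J\subset E_k$, and it suffices to show that $J$ determines $\mcal U=\{S_1,\ldots,S_k\}$.

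Let $\mcal U'$ be the set of edges of another sequence of regular closings that ends with $J$. A vertex of $I\cup\bigcup\mcal U'$ that is not in $J$ has been deleted by that sequence. So every edge that contains it belongs to $\mcal U'$. Now the closing of $S_t$ deletes a vertex $v\notin J$, which lies in $I\cup S_1\cup\cdots\cup S_{t-1}$. If $S_1,\ldots,S_{t-1}\in\mcal U'$, then this shows that $S_t\in\mcal U'$. Hence $\mcal U\subset\mcal U'$, and equality holds by symmetry.
\end{proof}

Lemma \ref{lem:strands} allows us to prove a version of \eqref{eq:CS} for traces of powers of logarithmic order.

\begin{prop}\label{prop:trace}
Let $\mbf X$ be a spectral method, let $\theta\leq\theta_\ell$, and let $\beta,\gamma>0$. There is a constant $C$ such that, for large $n$ and all $p\leq\beta\log n$,
\[
\big|\E\Tr\mbf X_\theta^p\big|\leq(\log n)^C\Big(\E\big[(\Tr\mbf X_0^p)^2\big]\Big)^{1/2}+n^{-\gamma}.
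\]
\end{prop}
\begin{proof}
Put $\lambda=\theta\nu^{-1/2}$. Expand $\mbf X_\theta^p$ into monomials. Their coefficients have absolute sum at most $C^p$, and their degrees are at most some $m=O(\log n)$. Then $\E\Tr\mbf X_\theta^p$ is a sum over closed paths of configurations that start and end at some $(I,\emptyset)$. We group these paths by the multiset $\mcal X$ of the edges of their signal steps:
\[
\E\Tr\mbf X_\theta^p=\sum_{\mcal X}c_{\mcal X}\lambda^{|\mcal X|}.
\]
View $F=\Tr\mbf X_0^p$ as a polynomial in $g$. If each edge is given its own mean $\lambda_S$, then $c_{\mcal X}$ is the coefficient of $\prod_{S\in\mcal X}\lambda_S$ in $\E F(g+(\lambda_S)_S)$. Thus $c_{\mcal X}=\E[FH_{\mcal X}]/\sqrt{\mcal X!}$, where $\mcal X!$ is the product of the factorials of the multiplicities. In particular,
\begin{equation}\label{eq:parseval}
\sum_{\mcal X}c_{\mcal X}^2\leq\E F^2 .
\end{equation}

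By Lemma \ref{lem:apriori}\ref{irr}, the paths with more than $s$ irregular steps have total absolute weight at most $NC^p(2C)^mn^{-s/3}$. We fix a constant $s$ for which this is at most $n^{-\gamma}$. Let $\mcal G$ be the family of multisets $\mcal X$ that come from closed paths of length at most $m$ with at most $s$ irregular steps. The terms with $\mcal X\notin\mcal G$ contribute at most $n^{-\gamma}$. By \eqref{eq:parseval} and Cauchy--Schwarz, it remains to prove that
\begin{equation}\label{eq:good}
\sum_{\mcal X\in\mcal G}\lambda^{2|\mcal X|}\leq(\log n)^C .
\end{equation}

Let $\mcal X\in\mcal G$ have $k$ edges. The irregular steps cut the path into at most $s+1$ regular stretches, and an irregular signal step is itself recorded by a heap with one piece. By Lemma \ref{lem:strands}, $\mcal X$ is recorded by $r=2s+1$ labelled heaps, some of which may be empty, with $k$ pieces in total. Since the path is closed and every opened edge is closed again, each vertex lies in an even number of edges of $\mcal X$. Therefore $\mcal X$ covers at most $qk$ vertices.

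Fix the $r$ heaps, and let $e\leq r\ell$ be the total number of slots that they use. If we order each output, then a labelling becomes a sequence in $[n]$ of length $qk+e$. Every term of this sequence is covered by $\mcal X$, so at least $e$ terms repeat an earlier one. There are at most $(qk+e)^{2e}n^{qk}$ such sequences, and each labelling gives $(q!)^k$ of them. So there are at most $(qm+r\ell)^{2r\ell}\nu^k$ labellings. Summing over the heaps, we obtain
\[
\sum_{\mcal X\in\mcal G}\lambda^{2|\mcal X|}\leq(qm+r\ell)^{2r\ell}\Big(\sum_{k\leq m}h_k\theta^{2k}\Big)^r .
\]
Since $\theta^2\leq t_\ell$, the bound \eqref{eq:growth} gives \eqref{eq:good}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:level}}\label{sec:level}

\begin{proof}[Proof of Theorem \ref{thm:level}\ref{sub}]
A polynomial in a spectral method is again a spectral method. So \eqref{eq:ac} holds for polynomials $\varphi$ by \eqref{eq:CS}. It extends to bounded continuous $\varphi$ by uniform approximation on a compact interval, since Lemma \ref{lem:apriori}\ref{mom} controls the complement.

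We next show that, for every spectral method,
\begin{equation}\label{eq:norms}
\norm{\mbf X_\theta}-\norm{\mbf X_0}\to0\quad\text{in probability.}
\end{equation}
By Lemma \ref{lem:apriori}\ref{conc}, it is enough to compare the expectations. Apply Proposition \ref{prop:trace} with $\gamma=\beta^2$ and with $p$ the largest even integer below $\beta\log n$, and take $p$th roots. Using Lemma \ref{lem:apriori}\ref{conc} again, we get
\[
\E\norm{\mbf X_\theta}\leq e^{\ell/\beta}\,\E\norm{\mbf X_0}+e^{-\beta}+o(1).
\]
Since $\E\norm{\mbf X_0}$ is bounded and $\beta$ is arbitrary, this is the upper bound.

For the lower bound, recall that the law of $\norm{\mbf X_\theta}$ does not depend on $x$. So we may take $x$ uniformly random and independent of $g$. The monomials $x^J$ are orthonormal, so $\E_x\norm{\mbf A\mbf u}_2^2\leq d\nu^{-1}\norm{\mbf u}_2^2$ for every vector $\mbf u$ that does not depend on $x$. By telescoping, $\mbf X_\theta-\mbf X_0$ is a linear combination of boundedly many terms $\mbf Z'_\theta\mbf A\mbf Z_0$, where $\mbf Z$ and $\mbf Z'$ are monomials. Let $\mbf u$ be a unit vector, depending only on $g$, with $\norm{\mbf X_0\mbf u}_2=\norm{\mbf X_0}$. Then $\norm{(\mbf X_\theta-\mbf X_0)\mbf u}_2\to0$ in probability. This completes the proof of \eqref{eq:norms}.

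Finally, choose a constant $c$ such that $\norm{\mbf X_\theta},\norm{\mbf X_0}\leq c$ with high probability. If $\mbf X$ is symmetric with $\norm{\mbf X}\leq c$ and $|y|\leq c$, then
\[
\norm{4c^2-(\mbf X-y)^2}=4c^2-\operatorname{dist}(y,\spec\mbf X)^2 .
\]
Applying \eqref{eq:norms} to these polynomials, for $y$ in a fine finite grid, proves the statement about the Hausdorff distance.
\end{proof}

Equality in \eqref{eq:CS} requires the coefficient $\widehat{\mbf X}(I,\mcal E)$ to depend only on $|\mcal E|$. The powers of $\mbf M_\theta$ do not have this property in general, because they count an extension once for every order in which it can be opened. We use colors to count it only once.

\begin{proof}[Proof of Theorem \ref{thm:level}\ref{super}]
\emph{Step 1: the method.} Let $k$ be a constant to be chosen, and put $B=(\ell+kq)^2$. Color each $i\in[n]$ by its residue modulo $B$. Call $\mcal E\in\Ext_k(I)$ \emph{colorful} if the $\ell+kq$ vertices of $I\cup\bigcup\mcal E$ have distinct colors. Define
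\begin{equation}\label{eq:W}
\mbf W_\theta(I,J)=\nu^{-k/2}\sum_{\substack{\mcal E\in\Ext_k(I)\text{ colorful}\\ I^{\mcal E}=J}}\ \prod_{S\in\mcal E}Y_S .
\end{equation}
This matrix is symmetric, since extensions can be read backwards.

For a set $\Gamma$ of $\ell$ colors, let $\mbf D_\Gamma$ be the diagonal projection onto the sets $I$ whose set of colors is $\Gamma$. The colors of a colorful extension form an extension, inside the set of $B$ colors, of some $\Gamma_0$. For each such pattern of colors, fix one order in which it can be opened, with successive current sets $\Gamma_0,\ldots,\Gamma_k$. A step from a set with colors $\Gamma_{t-1}$ to a set with colors $\Gamma_t$ must replace exactly the vertices with colors in $\Gamma_{t-1}\setminus\Gamma_t$. Therefore
\begin{equation}\label{eq:product}
\mbf D_{\Gamma_0}\mbf M_\theta\mbf D_{\Gamma_1}\cdots\mbf M_\theta\mbf D_{\Gamma_k}
\end{equation}
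is the part of \eqref{eq:W} that comes from this pattern. The number of patterns does not depend on $n$. After symmetrizing the resulting polynomial, we see that $\mbf W$ is a spectral method.

\emph{Step 2: the null norm.} Let $\theta=0$. By Lemma \ref{lem:apriori}\ref{irr}--\ref{mom}, it suffices to bound the matrix $\msf W'$ obtained by substituting $\msf R$ for $\mbf M_\theta$ in the sum of the products \eqref{eq:product}. A contribution to $\msf W'(\sigma,\sigma')$ runs through a colorful extension $\mcal E$ of the current set of $\sigma$, in the fixed order, and either opens or closes each edge by a regular step. The edges of $\mcal E$ are distinct, so $\sigma$ and $\sigma'$ determine which edges are opened and which are closed. Hence every entry of $\msf W'$ is $0$ or $\nu^{-k/2}$.

Suppose that the opening of $S$ is immediately followed by the closing of $S'$. A common vertex of $S$ and $S'$ would be an output of $S$ and an input of $S'$, and then the closing would not be regular. So $S$ and $S'$ are disjoint. We may exchange the two steps, and both remain regular. Repeating this, we can perform all the closings first. Let $\msf L_j(\sigma,\sigma')=\nu^{-j/2}$ if $j$ regular openings lead from $\sigma$ to $\sigma'$, and let $\msf L_j(\sigma,\sigma')=0$ otherwise. We have shown that, entrywise,
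\[
0\leq\msf W'\leq\sum_{i+j=k}\msf L_i^{\top}\msf L_j .
\]
By Lemma \ref{lem:count}, each row of $\msf L_j$ has at most $h_j\nu^j$ nonzero entries. By Lemma \ref{lem:closings}, each column has at most $(\ell(j+1))^\ell$. The Schur test gives $\norm{\msf L_j}^2\leq h_j(\ell(j+1))^\ell$. Together with \eqref{eq:growth}, this shows that with high probability
\[
\norm{\mbf W_0}\leq b:=C_0(k+1)^{2\ell+1}\,t_\ell^{-k/2},
\]
where $C_0$ depends only on $q$ and $\ell$.

\emph{Step 3: the outlier.} We have $\widehat{\mbf W}(I,\mcal E)=\nu^{-k/2}$ if $\mcal E\in\Ext_k(I)$ is colorful, and $\widehat{\mbf W}(I,\mcal E)=0$ otherwise. The proportion of pairs $(I,\mcal E)$ that are colorful tends to $\prod_{i<\ell+kq}(1-i/B)>1/2$. By Proposition \ref{prop:isotropic} and Lemma \ref{lem:count}, with high probability,
\[
\inn{\mbf W_\theta\mbf a}{\mbf a}\geq\tfrac12h_k\theta^k .
\]
Since $\theta>\sqrt{t_\ell}$, by \eqref{eq:growth} we can choose $k$ such that $\frac12h_k\theta^k\geq3b$. With high probability, the spectral measure of $\mbf W_\theta$ in the state $\mbf a$ then has mean at least $3b$ and is supported in a fixed compact interval. So it gives mass at least some $c>0$ to $[2b,\infty)$. In particular, $\lmax(\mbf W_\theta)\geq2b$.

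\emph{Step 4: recovery.} Let $\mbf v$ be a top unit eigenvector of $\mbf W_\theta$. With high probability, $\inn{(\mbf W_\theta-\mbf W_0)\mbf v}{\mbf v}\geq b$. By telescoping, $\mbf W_\theta-\mbf W_0$ is a linear combination of boundedly many terms $\mbf Z'_0\mbf A\mbf Z_\theta$, where $\mbf Z$ and $\mbf Z'$ are monomials. These monomials have bounded norm with high probability. Hence $\norm{\mbf A\mbf Z_\theta\mbf v}_2\geq c'$ for at least one of them, where $c'>0$ is a constant. All the vectors $\mbf Z_\theta\mbf v$ can be computed from the data. The sum of their voting matrices has bounded trace, and by Lemma \ref{lem:voting} its quadratic form at $x$ is at least a positive constant times $n$. We take $\mbf V$ to be this sum divided by its trace.
\end{proof}

\subsection{Proof of Theorem \ref{thm:matrix}}\label{sec:matrix}

We first bound the deterministic function $\rho$.

\begin{lemma}\label{lem:rho}
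For every $y>0$, we have $\rho(\theta)\leq d/y+\max\{\theta d,\kappa y\}$. Moreover, $\rho(\theta)\geq2\sqrt d$ for all $\theta$, and $\rho(\theta)\geq\theta d+1/\theta$ if $\theta^2d>1$.
\end{lemma}
\begin{proof}
Suppose that a diagram has $r$ removable edges. They meet the current set in disjoint $q$-sets of vertices that are not free. So $r\leq\kappa$, and there are at most $\ell-qr$ free vertices. The sequence $r\mapsto\binom{\ell-qr}q$ is convex and vanishes at $r=\kappa$, so it is at most $d(1-r/\kappa)$. For $F(\sigma)=y^{-|\mcal S|}$, we obtain
\[
\frac{(\msf H_\theta F)(\sigma)}{F(\sigma)}\leq\frac dy+ry+\theta d\Big(1-\frac r\kappa\Big)\leq\frac dy+\max\{\theta d,\kappa y\}.
\]
This bounds every $\rho_K(\theta)$.

Let $o$ be the diagram without edges. A diagonal entry of a nonnegative matrix is at most its spectral radius, so $\msf H_\theta^m(o,o)\leq\rho(\theta)^m$. Keep only the paths that use the diagonal term at $o$ alone, and that always close the most recently opened edge among those still present. Their total weight is $\msf J^m(0,0)$, where $\msf J$ is the Jacobi matrix on $\{0,1,2,\ldots\}$ with off-diagonal entries $\sqrt d$ and with the single nonzero diagonal entry $\msf J(0,0)=\theta d$. The spectrum of $\msf J$ consists of $[-2\sqrt d,2\sqrt d]$ and, when $\theta^2d>1$, the eigenvalue $\theta d+1/\theta$. The first basis vector is cyclic, so its spectral measure has this support. Letting $m\to\infty$ through even values gives the lower bounds.
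\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
For $K\leq K_n$, let $\msf R_K$ be the restriction of $\msf R$ to configurations with at most $K$ edges. This matrix is nonnegative and commutes with the permutations of $[n]$. So its norm is an eigenvalue with a nonnegative invariant eigenvector. Write an invariant vector as $\nu^{-|\mcal S|/2}F(\sigma)$, where $F$ is a function on diagrams. In these coordinates $\msf R_K$ acts as the restriction of $\msf H_\theta$, except that the first and third terms are multiplied by $\binom{n-|V(\sigma)|}{q}/\nu=1-O(K_n/n)$. Since spectral radii of nonnegative matrices are monotone in the entries,
\begin{equation}\label{eq:perron}
\norm{\msf R_K}=(1+o(1))\,\rho_K(\theta),\qquad\text{uniformly in }K\leq K_n .
\end{equation}
With Lemma \ref{lem:apriori}\ref{irr}--\ref{mom}, this gives $\E\lmax(\mbf M_\theta)\leq\rho(\theta)+o(1)$.

Now fix $K$. A nonnegative top unit eigenvector of $\msf R_K$ corresponds to a random vector $\boldsymbol\psi\in\R^N$, whose entries are polynomials in $g$ of degree at most $K$. It satisfies $\E\norm{\boldsymbol\psi}_2^2=1$ and $\E\inn{\mbf M_\theta\boldsymbol\psi}{\boldsymbol\psi}\geq\norm{\msf R_K}$. Gaussian hypercontractivity says that $\norm P_{L^4}\leq3^{K/2}\norm P_{L^2}$ for every polynomial $P$ of degree at most $K$ \cite[Chapter 5]{Jan97}. By the triangle inequality, $\E\norm{\boldsymbol\psi}_2^4\leq9^K$. Therefore
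\[
\norm{\msf R_K}\leq\E\big[\lmax(\mbf M_\theta)\norm{\boldsymbol\psi}_2^2\big]\leq\E\lmax(\mbf M_\theta)+3^K\operatorname{Var}(\lmax(\mbf M_\theta))^{1/2}.
\]
The variance tends to zero by Lemma \ref{lem:apriori}\ref{conc}. Letting $n\to\infty$ and then $K\to\infty$ in \eqref{eq:perron} proves the convergence in \ref{limit}.

The function $\rho$ is nondecreasing by its definition. It is convex as a limit of the convex functions $\theta\mapsto\E\lmax(\mbf M_\theta)$. Theorem \ref{thm:level}\ref{sub}, applied to $\mbf X=\mbf M$, gives $\theta^\natural\geq\theta_\ell$. Lemma \ref{lem:rho} with $y=\sqrt{d/\kappa}$ gives $\rho(0)\leq2\sqrt{d\kappa}$. If $\theta\sqrt d>\sqrt\kappa+\sqrt{\kappa-1}$, then the same lemma gives $\rho(\theta)\geq\theta d+1/\theta>2\sqrt{d\kappa}$. This completes the proof of \ref{limit}.

If $\ell<2q$, then $\kappa=1$. With $y=\max\{\theta d,\sqrt d\}$, the upper and lower bounds in Lemma \ref{lem:rho} agree. This proves \ref{small}.

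For \ref{vector}, the variational principle gives
\[
\lmax(\mbf M_{\theta'})\geq\lmax(\mbf M_\theta)+(\theta'-\theta)\inn{\mbf A\mbf v}{\mbf v}\qquad\text{for every }\theta'\geq0 .
\]
By \ref{limit}, and by taking $\theta'$ close to $\theta$ on either side, $\inn{\mbf A\mbf v}{\mbf v}\to\rho'(\theta)$ at every point of differentiability. If $\theta<\theta^\natural$, then the choice $\theta'=\theta^\natural$ gives $\inn{\mbf A\mbf v}{\mbf v}\leq o(1)$. Since $\mbf A\succeq-C/n$ and $\mbf a$ is an eigenvector of $\mbf A$ with eigenvalue $d+o(1)$, it follows that $\inn{\mbf v}{\mbf a}\to0$. If $\theta>\theta^\natural$, then the choice $\theta'=0$ gives
\[
\norm{\mbf A\mbf v}_2\geq\inn{\mbf A\mbf v}{\mbf v}\geq\frac{\rho(\theta)-\rho(0)}{\theta}-o(1),
\]
and Lemma \ref{lem:voting} yields the bound on the voting matrix.
\end{proof}

\begin{thebibliography}{BCSvH24}

\bibitem[AYZ95]{AYZ95} N. Alon, R. Yuster, and U. Zwick, \emph{Color-coding}, J. ACM \textbf{42} (1995), 844--856.

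\bibitem[Au23]{Au23} B. Au, \emph{BBP phenomena for deformed random band matrices}, arXiv preprint, April 2023.

\bibitem[BBP05]{BBP05} J. Baik, G. Ben Arous, and S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem[BCSvH24]{BCSvH24} A. S. Bandeira, G. Cipolloni, D. Schr\"oder, and R. van Handel, \emph{Matrix concentration inequalities and free probability II. Two-sided bounds and applications}, arXiv:2406.11453.

\bibitem[BKMR25]{BKMR25} A. S. Bandeira, A. Kireeva, A. Maillard, and A. R\"odder, \emph{Randomstrasse101: Open problems of 2024}, arXiv:2504.20539.

\bibitem[BKN$^+$26a]{BKN26a} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, and R. Wang, \emph{Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits}, arXiv:2610.02008.

\bibitem[BKN$^+$26b]{BKN26b} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, and R. Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.

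\bibitem[BGN11]{BGN11} F. Benaych-Georges and R. R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

\bibitem[CF69]{CF69} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math., vol. 85, Springer, 1969.

\bibitem[DHS20]{DHS20} J. Ding, S. B. Hopkins, and D. Steurer, \emph{Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks}, NeurIPS, 2020.

\bibitem[FP07]{FP07} D. F\'eral and S. P\'ech\'e, \emph{The largest eigenvalue of rank one deformation of large Wigner matrices}, Comm. Math. Phys. \textbf{272} (2007), 185--228.

\bibitem[Haa79]{Haa79} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[Has20]{Has20} M. B. Hastings, \emph{Classical and quantum algorithms for tensor principal component analysis}, Quantum \textbf{4} (2020), 237.

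\bibitem[HS17]{HS17} S. B. Hopkins and D. Steurer, \emph{Efficient Bayesian estimation from few samples: community detection and related problems}, FOCS, 2017.

\bibitem[Jan97]{Jan97} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem[KX26]{KX26} P. K. Kothari and J. Xu, \emph{Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices}, SODA, 2026, pp. 2617--2632.

\bibitem[KWB22]{KWB22} D. Kunisky, A. S. Wein, and A. S. Bandeira, \emph{Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio}, Mathematical Analysis, its Applications and Computation, Springer, 2022, pp. 1--50.

\bibitem[Li25]{Li25} Z. Li, \emph{A smooth computational transition in tensor PCA}, arXiv:2509.09904.

\bibitem[MR14]{MR14} A. Montanari and E. Richard, \emph{A statistical model for tensor PCA}, NIPS, 2014, pp. 2897--2905.

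\bibitem[Noi21]{Noi21} N. Noiry, \emph{Spectral measures of spiked random matrices}, J. Theoret. Probab. \textbf{34} (2021), 923--952.

\bibitem[Pis86]{Pis86} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and Analysis, Lecture Notes in Math., vol. 1206, Springer, 1986, pp. 167--241.

\bibitem[She85]{She85} J. B. Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

\bibitem[Vie86]{Vie86} G. X. Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, Combinatoire \'enum\'erative, Lecture Notes in Math., vol. 1234, Springer, 1986, pp. 321--350.

\bibitem[WEM19]{WEM19} A. S. Wein, A. El Alaoui, and C. Moore, \emph{The Kikuchi hierarchy and tensor PCA}, FOCS, 2019, pp. 1446--1468.

\end{thebibliography}

\end{document}
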